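# Random access in DNA storage without $B_h$ sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boruchovsky, Elishco, Gabrys, Gruica, Tamo and Yaakobi bounded the random access expectation $T(k)$ for every $k$ and deduced that $\liminf T(k)/k\le\pi^2/12$. Their proof uses Bose–Chowla sequences to build a code in which every cycle of columns has full rank. We give a short proof that needs no condition on cycles. Any $x$ non-proportional columns on each pair of coordinates achieve their formula within a factor $x/(x-1)$, for every $k$. The constant $\pi^2/12$ then follows from the AM–GM inequality. We also derive their exact solution for $k=2$ from one application of Cauchy–Schwarz.

## 1. Background and results

Let $G\in\mathbb F_q^{k\times n}$ have rank $k\ge2$. A *read* is a uniformly random column of $G$, and reads are independent. Let $\tau_i$ be the number of reads until their span contains the standard basis vector $e_i$. Following [1, 2], put

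$$T_{\max}(G)=\max_i\mathbb E\tau_i,\qquad T_q(k)=\liminf_{n\to\infty}\min_G T_{\max}(G),\qquad T(k)=\liminf_{q\to\infty}T_q(k).$$

Repeating all columns equally often changes nothing, so $T_q(k)$ is the infimum of $T_{\max}(G)$ over matrices of all lengths.

For $p,P\ge0$, not both zero, define

$$d_m=P+\Big(k-\frac{m+1}2\Big)p,\qquad f_m=\frac{(k-1)!}{(k-m)!}\cdot\frac{p^{m-1}}{m^2\,d_m^{\,m}},\qquad F_k(p,P)=\sum_{m=1}^k f_m .$$

The function $F_k$ is continuous and homogeneous of degree $-1$. Call $(p,P)$ *normalized* if $kP+\binom k2p=1$.

### Previous work

Generalizing a construction for $k=3$ by Gruica, Montanucci and Zullo [3], Boruchovsky et al. [2] build a matrix $G_k(x,y)$. It has $y$ copies of each $e_j$ and $x$ columns supported on each pair of coordinates.

Their main theorem [2, Theorem 3] computes the limiting expectation of this code as $x\to\infty$ and concludes that

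$$T(k)\le F_k(p,P)\quad\text{for every normalized }(p,P).$$

Section 3 checks that their longer expression equals $F_k$. Taking $p=P$, they deduce $\liminf T(k)/k\le\pi^2/12$ [2, Corollary 3]. Separately, they determine $T_q(2)$ [2, Theorem 1].

Their proof requires the matrix to be *recovery complete*: columns whose supports form a cycle must be linearly independent. They achieve this with $B_{k-1}$ sequences, over a field of characteristic two and size at least $(x\binom k2-1)^k$.

Later work treats small $k$ or the limit $k\to\infty$.

- Bodur et al. [4] computed the limiting expectation of the construction for $k=3$.
- Wang and Yaakobi [5] improved the numerical bounds for $k=3,4$.
- Van de Voorde and Zullo [6] gave geometric constructions over small fields for $k=3,4$. They also proved the existence of related configurations in every dimension.
- Hofmeister, Bitar and Yaakobi [7] used the asymptotic analysis of fountain codes to obtain limiting constants below $\pi^2/12$, down to about $0.787$.
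- Bar-Lev, Elishco and Gabrys [8] proved a $\pi/4$ lower bound for symmetric ensembles.

I know of no simpler proof of the theorem for all $k$ than the one in [2].

### What is new

We show that recovery completeness is unnecessary. Fix a field, an integer $x\ge2$ and a normalized pair $(p,P)$. For every $s\subseteq[k]$ of size one or two, choose vectors $g_{s,1},\dots,g_{s,x}$ as follows.

- If $s=\{j\}$, they all equal $e_j$.
- If $|s|=2$, they are **arbitrary** pairwise non-proportional vectors with support exactly $s$.

In both cases,

$$g_{s,a}\text{ and }g_{s,b}\text{ span }\langle e_j:j\in s\rangle\quad\text{whenever }a\ne b.\tag{1}$$

A read is $g_{s,a}$, where $s$ is each singleton with probability $P$ and each pair with probability $p$. The *label* $a$ is uniform on $[x]$ and independent of $s$.

**Theorem 1.** For every such choice of vectors and every $i\in[k]$,

$$F_k(p,P)\ \le\ \mathbb E\tau_i\ \le\ \frac{x}{x-1}\,F_k(p,P).$$

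**Corollary 2.** For every normalized $(p,P)$ and every prime power $q\ge3$,

$$T_q(k)\le\frac{q-1}{q-2}\,F_k(p,P).$$

Hence $T(k)\le F_k(p,P)$. In particular, for every $k\ge2$,

$$T(k)\ \le\ \frac{k+1}2\sum_{m=1}^k\frac1{m^2}\cdot\frac{k(k-1)\cdots(k-m+1)}{\big(k-\frac{m-1}2\big)^m}\ <\ \frac{\pi^2}{12}(k+1).\tag{2}$$

The matrix $G_k(x,y)$ is an instance of Theorem 1, with $p=x/n$, $P=y/n$ and $n=ky+\binom k2x$. So we recover its exact limiting expectation as well as the bounds on $T(k)$. We also get an error bound that does not depend on $k$. For example, the single field $\mathbb F_{256}$ comes within $0.4\%$ of $F_k$ in every dimension. We do not claim a new record for $T(k)$.

The graph model and the use of Cayley's formula come from [2]. The other steps change as follows.

| In [2] | Here |
|---|---|
| Bose–Chowla theorem and cycle determinants in characteristic two | A dimension count, with arbitrary coefficients |
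| Limiting assumption that no weight-two column is read twice | Not needed |
| Two cases, and a double sum evaluated by power series | One geometric waiting time |
| Termwise asymptotics and dominated convergence | AM–GM |

Apart from AM–GM, the only outside facts used in Section 2 are Cayley's formula (there are $m^{m-2}$ trees on $m$ labelled vertices) and $\sum_{m\ge1}m^{-2}=\pi^2/6$.

## 2. The proof

Draw each read as an edge on the vertex set $[k]$, namely its support. Singletons are loops. Loops and parallel edges count as cycles, and an isolated vertex is a tree.

**Lemma 3.** Let $0<kP+\binom k2p\le1$, and start with no edges. At each step, independently, add at most one edge: each loop with probability $P$, each non-loop edge with probability $p$, and nothing otherwise. Let $C_r$ be the component of $i$ after $r$ steps. Then

$$\sum_{r\ge0}\Pr(C_r\text{ is a tree on }m\text{ vertices})=f_m .$$

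*Proof.* Fix a tree $A$ on an $m$-set $S\ni i$. A step adds an edge meeting $S$ with probability

$$w_m=mP+\Big(m(k-m)+\binom m2\Big)p=m\,d_m .$$

The component equals $A$ at some time exactly when the first $m-1$ edges meeting $S$ are the edges of $A$, in some order. This has probability $(m-1)!\,(p/w_m)^{m-1}$. The component then equals $A$ until the next edge meets $S$, which takes $1/w_m$ steps on average. By Cayley's formula there are $\binom{k-1}{m-1}m^{m-2}$ choices of $A$. So the sum equals

$$\binom{k-1}{m-1}m^{m-2}\,\frac{(m-1)!\,p^{m-1}}{w_m^{\,m}}=f_m.\tag{3}$$

∎

**Proof of Theorem 1.** Take any collection of reads, and let $C$ be a component of its multigraph, with vertex set $S$. For each $j\in S$,

$$\text{the collection spans }e_j\iff\text{the reads in }C\text{ have rank }|S|.\tag{4}$$

Indeed, the reads in $C$ are supported in $S$ and all others vanish on $S$, so only the reads in $C$ matter. If they span the basis vector at one end of an edge, they also span the one at the other end. By connectivity, they span one basis vector indexed by $S$ exactly when they span all of them. (This is a standard fact about gain graphs; compare [9].)

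*Lower bound.* A tree on $S$ has only $|S|-1$ edges. So by (4), $\tau_i>r$ whenever the component of $i$ after $r$ reads is a tree. Lemma 3 gives

$$\mathbb E\tau_i=\sum_{r\ge0}\Pr(\tau_i>r)\ge F_k(p,P).$$

*Upper bound.* We discard some reads, which can only delay recovery. Before each read, let $W$ be the span of the reads kept so far.

> For each support $s$, ban exactly one label: the least $b$ with $g_{s,b}\in W$, or $b=1$ if there is none. Discard the next read if its label is the one banned for its support. Otherwise keep it.

Put $\theta=1-1/x$. Conditionally on the entire past, the next read is kept and has support $s$ with probability $\theta P$ if $|s|=1$, and $\theta p$ if $|s|=2$. These numbers do not depend on the past. So the multigraph of kept reads is exactly the process of Lemma 3, with parameters $(\theta p,\theta P)$.

Suppose $\tau_i>r$. Let $C$ be the component of $i$ in this multigraph at time $r$, and let $S$ be its vertex set. By (4), the reads in $C$ have rank at most $|S|-1$, and the kept reads span no $e_j$ with $j\in S$.

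The reads in $C$ are linearly independent. Otherwise one of them, say $g_{s,a}$, already lay in $W$ when it arrived. The label $b$ banned for $s$ at that moment then also satisfied $g_{s,b}\in W$, and $b\ne a$ because the read was kept. By (1), $W$ contained $e_j$ for $j\in s\subseteq S$, a contradiction.

Thus $C$ is connected and has at most $|S|-1$ edges, so it is a tree. Summing over $r$ and applying Lemma 3,

$$\mathbb E\tau_i\le F_k(\theta p,\theta P)=\frac{x}{x-1}\,F_k(p,P).$$

∎

**Proof of Corollary 2.** Take $x=q-1$, and on each pair $j<l$ use all the vectors $e_j+ce_l$ with $c\in\mathbb F_q^*$. If $p$ and $P$ are positive rationals, repeating columns suitably gives a rank-$k$ matrix with this read distribution. Theorem 1 then gives the bound on $T_q(k)$. By continuity it holds for every normalized pair. Letting $q\to\infty$ gives $T(k)\le F_k(p,P)$.

Now take $p=P=\frac{2}{k(k+1)}$. Then $d_m=p\,(k-\frac{m-1}2)$ and $\frac1{kp}=\frac{k+1}2$, so $F_k$ is the middle expression in (2). The $m$ numbers $k,k-1,\dots,k-m+1$ have arithmetic mean $k-\frac{m-1}2$. By AM–GM, the $m$-th summand in (2) is therefore at most $1/m^2$. ∎

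## 3. Agreement with the formula in [2]

This section only translates notation. For normalized $(p,P)$, put

$$u_\ell=\binom{k-\ell-1}2p+(k-\ell-1)P=1-w_{\ell+1},\qquad v=u_1,$$

and recall that $w_1=P+(k-1)p$. The bound in [2, Theorem 3] is $2-P+E_{\rm i}+E_{\rm ii}$, where

$$E_{\rm i}=\frac{(1-w_1)^2}{w_1},\qquad E_{\rm ii}=(k-1)p\,\frac{v(2-v)}{(1-v)^2}+\sum_{\ell=2}^{k-1}\binom{k-1}{\ell}\frac{(\ell+1)^{\ell-1}\,\ell!\,p^\ell}{(1-u_\ell)^{\ell+1}}.$$

By (3) and the identity $v(2-v)=1-(1-v)^2$,

$$E_{\rm i}=f_1-1-(1-w_1),\qquad E_{\rm ii}=f_2+\dots+f_k-(k-1)p.$$

Hence $2-P+E_{\rm i}+E_{\rm ii}=F_k(p,P)$.

The subtracted quantities are exactly the terms $r=0,1$ in Lemma 3. So $E_{\rm i}$ is the expected number of times $r\ge2$ at which the vertex is isolated, and $E_{\rm ii}$ is the expected number at which its component is a larger tree. These are the two case formulas of [2, Theorem 3]. The finite bound in [2, Corollary 3] is the case $p=P$, which is the first inequality in (2).

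## 4. Two information strands

**Theorem 4** ([2, Theorem 1]). For every prime power $q$,

$$T_q(2)=2\sqrt2-1+\frac{3-2\sqrt2}{q}.$$

In particular, $T(2)=2\sqrt2-1$.

*Proof.* Deleting zero columns can only help, so assume there are none. For each of the $q+1$ lines $L$ through the origin, let $\mu_L<1$ be the fraction of columns on $L$. For $r\ge1$, we have $\tau_i>r$ exactly when the first $r$ reads lie on a single line other than $\langle e_i\rangle$. Hence, as in [2],

$$\mathbb E\tau_i=1+\sum_{L\ne\langle e_i\rangle}\frac{\mu_L}{1-\mu_L}=1-q+\sum_{L\ne\langle e_i\rangle}\frac1{1-\mu_L}.$$

Put $c_L=1/\sqrt2$ for the two axes and $c_L=1$ for the other lines. Since $\sum_L(1-\mu_L)=q$, Cauchy–Schwarz gives

$$T_{\max}(G)\ge\frac{\mathbb E\tau_1+\mathbb E\tau_2}2=1-q+\sum_L\frac{c_L^2}{1-\mu_L}\ge1-q+\frac{(q-1+\sqrt2)^2}{q}.$$

The right side is the claimed value. Both inequalities are equalities for

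$$\mu_L=1-\frac{q\,c_L}{q-1+\sqrt2}.$$

These numbers are positive and sum to $1$. Rational approximations to them give matrices approaching the bound. ∎

In [2] the value is written as

$$1+\frac{2q^2-q(\sqrt2+1)-2+\sqrt2}{q^2(1+\sqrt2)-q(2+\sqrt2)}=1+\frac{(q-\sqrt2)(2q+\sqrt2-1)}{(q-\sqrt2)(1+\sqrt2)\,q},$$

which is the same number.

## 5. A remark on unequal weights

The asymptotic analysis in [2] is restricted to $p=P$, but the AM–GM step works equally well for $P\ge p$. Given $0<z\le1$, define $\beta\ge0$ by $z=k/(k+\beta)$, and take the normalized pair with $P=(1+\beta)p$. Then $\frac1{kp}=\frac kz-\frac{k-1}2$. Also, $d_m/p$ is the mean of the numbers $k-j+\beta$ for $0\le j<m$. Therefore

$$f_m\le\frac1{kp\,m^2}\prod_{j=0}^{m-1}\frac{k-j}{k-j+\beta}\le\frac{z^m}{kp\,m^2},$$

and so

$$T(k)\le\Big(\frac kz-\frac{k-1}2\Big)\sum_{m\ge1}\frac{z^m}{m^2}.$$

At $z=0.9$ the series equals $1.2997\ldots$, which gives $T(k)<0.795\,k+0.65$ for every $k\ge2$. The coefficient of $k$ in the last display agrees with the asymptotic integral of [7, Lemma 2] for columns of weight at most two.
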